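\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\HAP}{{\mathcal H}_{AP}}
\newcommand{\HSAP}{{\mathcal H}_{2AP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Explicit Colorings with Small Discrepancy in Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The hypergraph of arithmetic progressions in $[N]=\{1,\dots,N\}$ has
  discrepancy of order $N^{1/4}$, by theorems of Roth and of
  Matou\v{s}ek and Spencer. The known colorings near this bound come
  from general existence arguments and their algorithmic versions. For
  colorings given by a formula, the best known exponent has been $1/3$,
  from S\'ark\"ozy's periodic construction of the 1970s. We give an
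  explicit coloring with discrepancy $O(N^{2/7+\eps})$. A variant
  attains Roth's bound up to a power of $\log N$ and leaves an
  arbitrarily small proportion of $[N]$ uncolored. The same idea gives
  a very short proof of the upper bound $N^{1/4+o(1)}$ that avoids the
  partial coloring method. It also yields complete colorings, described
  by $O(\log N)$ bits, that are optimal up to a factor $N^{\eps}$ both
  for arithmetic progressions and for sums of two arithmetic
  progressions.
\end{abstract}

\section{Introduction}

Let ${\mathcal H}=(V,{\mathcal E})$ be a finite hypergraph. A
\emph{coloring} is a map $\chi\colon V\to\{-1,1\}$. A \emph{partial
coloring} may also take the value $0$, which marks the uncolored
vertices. In both cases we write $\chi(E):=\sum_{n\in E}\chi(n)$ and
$$\disc({\mathcal H},\chi):=\max_{E\in{\mathcal E}}|\chi(E)|.$$
The minimum of this quantity over all colorings is the discrepancy
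$\disc({\mathcal H})$.

We study two hypergraphs on the vertex set $[N]=\{1,\dots,N\}$. The
hyperedges of $\HAP$ are the arithmetic progressions contained in
$[N]$. The hyperedges of $\HSAP$ are the traces on $[N]$ of sums of two
arithmetic progressions, that is, the sets
$$\{a+j_1\delta_1+j_2\delta_2\mid 0\le j_1<L_1,\ 0\le j_2<L_2\}\cap[N]$$
with $a\in\Z$ and $\delta_1,\delta_2,L_1,L_2\in[N]$. The two
hypergraphs have at most $N^3$ and $O(N^6)$ hyperedges, respectively.

Roth~\cite{roth} showed in 1964 that $\disc(\HAP)=\Omega(N^{1/4})$. His
argument only needs $\sum\chi(n)^2$ to be of order $N$, so it also
applies to partial colorings that color half of the vertices. A random
coloring gives the upper bound $O((N\log N)^{1/2})$. S\'ark\"ozy lowered
the exponent to $1/3$ by using a coloring of prime period $p$;
see~\cite{es74} and the survey~\cite{ss}. If the Legendre symbol is used
to color one period, the P\'olya--Vinogradov inequality bounds the
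discrepancy by $O(p^{1/2}\log p+N/p)$. For $p$ of the right size this is
$O(N^{1/3}\log^{2/3}N)$. In 1981 Beck~\cite{beck} reached
$N^{1/4+o(1)}$ with the partial coloring method, and in 1996
Matou\v{s}ek and Spencer~\cite{ms96} reached $O(N^{1/4})$.

Many related hypergraphs have been treated since then. Progressions in
grids and convex bodies were studied by Valk\'o~\cite{v02}, by Fox, Xu
and Zhou~\cite{fxz}, and by Li and Nikolov~\cite{ln}.
P\v{r}\'{i}v\v{e}tiv\'{y}~\cite{p06} obtained the lower bound
$\Omega(N^{1/2})$ for sums of three progressions, and
Hebbinghaus~\cite{h07} proved that already
$\disc(\HSAP)=\Omega(N^{1/2})$. So a random coloring is nearly optimal
for sums of two progressions, but far from optimal for single
progressions.

This raises the question of what a good coloring for $\HAP$ looks like.
The proofs in~\cite{beck,ms96} use the pigeonhole principle on the set
of all $2^N$ colorings. After the work of Bansal~\cite{ba10} and of
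Lovett and Meka~\cite{lm15}, such arguments can be carried out in time
polynomial in $N$; see also~\cite{ln}. The output of these algorithms is
a table of $N$ signs. We call a coloring \emph{explicit} if $\chi(n)$ is
given by a formula that can be evaluated in time polynomial in $\log N$.
As in S\'ark\"ozy's construction, the formula may involve a prime of
prescribed size and residue class, and every such prime has to work. To
our knowledge, no explicit coloring with an exponent below $1/3$ was
known.

In Section~\ref{sec_col} we define an explicit coloring $\chi_1$ and an
explicit partial coloring $\chi_2$, each depending on a prime $p$. We
also define a coloring $\chi_3$, depending on a prime $\ell$ and a shift
$z$. Our result is the following.

\begin{theo}\label{MainTheo}
  Let $0<\eps\le1$, and let $N$ be sufficiently large in terms of $\eps$.
  \begin{itemize}
  \item[(i)] For every prime $p\equiv3\pmod4$ with
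    $N^{4/7}\le p\le2N^{4/7}$,
    $$\disc(\HAP,\chi_1)=O(N^{2/7+\eps}).$$
  \item[(ii)] For every prime $p\equiv3\pmod4$ with
    $8N^{1/2}/\eps\le p\le16N^{1/2}/\eps$, the partial coloring $\chi_2$
    leaves at most $\eps N$ vertices uncolored, and
    $$\disc(\HAP,\chi_2)=O(N^{1/4}\log^3N).$$
  \item[(iii)] For every prime $\ell\ge N^{8/\eps}$ and all but
    $O(\ell/N)$ shifts $z\in[\ell]$,
    $$\disc(\HAP,\chi_3)=O(N^{1/4+\eps}),\qquad
      \disc(\HSAP,\chi_3)=O(N^{1/2+\eps}).$$
  \end{itemize}
\end{theo}

The exponents in (ii) and (iii) are best possible, apart from the
$\eps$, by the lower bounds of Roth and Hebbinghaus. If we take
$\ell=O(N^{8/\eps})$ in (iii), the coloring is described by $O(\log N)$
bits, and each value is computed from these bits in time polynomial in
$\log N$. A good shift can be found deterministically in space
$O(\log N)$, by trying all shifts on all hyperedges. We cannot name a
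good shift without such a search. Thus the theorem does not give a
coloring that is at once complete, explicit and of exponent $1/4$, and
this problem remains open.

All three constructions use one observation. Give the odd square $x^2$
the sign $(-1)^{(x-1)/2}$. The map $x\mapsto-x$ keeps the square and
reverses the sign. Hence, over a full period of $x$, the signed squares
cancel in every residue class of every modulus. We build our colorings
from translates of this signed set. In the background is the cusp form
$\sum_{x\ \mathrm{odd}}(-1)^{(x-1)/2}xq^{x^2}$, and
Lemma~\ref{theta}(ii) below is an analogue of Wilton's bound~\cite{w29}
for the coefficients of cusp forms. The proofs do not use modular forms.

Throughout, implied constants may depend on $\eps$ but on nothing else,
and $U\ll V$ means $|U|=O(V)$. We write $e(t):=e^{2\pi it}$, and $\|t\|$
is the distance from $t$ to the nearest integer. We use freely that an
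integer $n\ne0$ has $O(|n|^{\eps})$ divisors.

\section{Three Special Colorings}\label{sec_col}

We begin with $\chi_3$, which is the simplest. Let $T_j:=j(j+1)/2$ and
$J:=\lfloor\sqrt{2N}\rfloor$. Each $n\in[N]$ has a unique representation
$n=T_j+b$ with $0\le b\le j$, and here $j\le J$. For any signs
$h(0),\dots,h(J)\in\{-1,1\}$ we put
$$\chi_h(T_j+b):=(-1)^jh(b).$$
The coloring $\chi_3$ is $\chi_h$, where $h(b)$ is the Legendre symbol
$\left(\frac{z+b}{\ell}\right)$, with the value $1$ if $\ell\mid z+b$.
For every $E\subseteq[N]$ we have
\begin{equation}\label{weights}
  \chi_h(E)=\sum_{b=0}^{J}h(b)w_b(E),\qquad
  w_b(E):=\sum_{j\ge b,\ T_j+b\in E}(-1)^j.
\end{equation}

\begin{lemma}\label{weightsAP}
  Every arithmetic progression $P\subseteq[N]$ satisfies
  $$\sum_{b=0}^Jw_b(P)^2\ll N^{1/2+\eps}.$$
\end{lemma}
\begin{proof}
  Let $P$ consist of the integers $n\equiv r\pmod d$ in some interval.
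  Both $T_j\bmod d$ and $(-1)^j$ have period $2d$. The map
  $j\mapsto2d-1-j$ preserves $T_j\bmod d$ and changes the parity of $j$.
  So, in any block of $2d$ consecutive integers, the signs $(-1)^j$ of
  the solutions of $T_j\equiv r-b\pmod d$ add up to zero.

  Put $Y:=\min(2d,J+1)$, and let $R(c)$ be the number of $j$ with
  $0\le j<Y$ and $T_j\equiv c\pmod d$. The sum defining $w_b(P)$ runs
  over the solutions of $T_j\equiv r-b\pmod d$ in a subinterval of
  $[0,J]$. We remove complete blocks and reduce the remaining $j$ modulo
  $2d$. This gives $|w_b(P)|\le R(r-b)$.

  The sum $\sum_{c\bmod d}R(c)^2$ counts the pairs $0\le i,j<Y$ with
  $d\mid T_i-T_j$. For $i>j$ this means $(i-j)(i+j+1)=2dt$, where
  $1\le t\le Y^2/(2d)\le Y$. Since $2dt=O(N)$, each $t$ comes from
  $O(N^{\eps})$ pairs. Therefore
  \[
    \sum_{b=0}^Jw_b(P)^2\le\Big(\frac Jd+1\Big)\sum_{c\bmod d}R(c)^2
    \ll\Big(\frac Jd+1\Big)YN^{\eps}\ll JN^{\eps}.\qedhere
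  \]
\end{proof}

This lemma already gives Beck's exponent. If the signs $h(b)$ are
independent and uniformly random, Hoeffding's inequality shows that
$\chi_h(P)^2>9\log N\sum_bw_b(P)^2$ has probability at most $2N^{-9/2}$.
There are at most $N^3$ progressions, so $\disc(\HAP)\le N^{1/4+o(1)}$.

The other two constructions have no free signs. Let $p\equiv3\pmod4$ be
a prime with $23\le p\le N\le p^2$. These inequalities hold in parts (i)
and (ii) of Theorem~\ref{MainTheo}. Set
$$W:=\lceil p^{1/2}\rceil,\qquad A:=\lceil p^{3/4}\rceil,$$
and note that $p>4W$. Since $-1$ is a non-residue modulo $p$, every
integer $n$ can be written uniquely as
$$n=\sigma x^2+pk,\qquad \sigma\in\{-1,1\},\quad
  x\in[p]\text{ odd},\quad k\in\Z,$$
where we take $\sigma=1$ if $p\mid n$. Here $x\equiv\pm
n^{(p+1)/4}\pmod p$, so $\sigma$, $x$ and $k$ are found by one modular
exponentiation. We also put
$$y:=\min(x,p-x).$$
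We call the residue classes modulo $p$ \emph{columns}. The numbers
$\sigma$, $x$ and $y$ are constant on each column. There is one column
with $y=0$. For each $y$ with $1\le y<p/2$ there are two columns, one
for each sign $\sigma$.

Let $s_q(m):=(-1)^{\lfloor m/q\rfloor}$ be the square wave of period
$2q$. Let $\kappa(x):=\sin(\pi x/2)$ be the non-principal character
modulo $4$. Our basic function is
$$f(n):=\kappa(x)\,s_W(k).$$
For $n\in[N]$ we define
\begin{align}
  \chi_1(n)&:=\begin{cases}
    f(n)&\text{if }n\le Ay^2,\\
    \sigma\,s_{W+y}(n)&\text{otherwise,}
  \end{cases}\label{chi1}\\[1mm]
  \chi_2(n)&:=\begin{cases}
    f(n)&\text{if }n\le\min(x^2,\,p^2-x^2),\\
    0&\text{otherwise.}
  \end{cases}\label{chi2}
\end{align}
We use $\chi_1$ only for $N\le p^{7/4}$. Then $n>Ay^2$ forces $y<W$, so
the second line of~(\ref{chi1}) concerns fewer than $2W$ columns.

The square waves take care of the progressions inside one column. These
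are the progressions on which a coloring of period $p$ is constant.

\begin{lemma}\label{column}
  Let $P\subseteq[N]$ be an arithmetic progression whose difference $d$
  is divisible by $p$. Then $f(P)\ll p^{1/2}$, and $s_q(P)\ll p^{1/2}$
  for $W\le q<2W$.
\end{lemma}
\begin{proof}
  Consider the sum of $s_q$ over a progression with difference $D$ and
  $L$ terms, and let $g:=\gcd(D,2q)$. Modulo $2q$, any $2q/g$
  consecutive terms run once through a residue class modulo $g$. The
  numbers of elements of this class in $[0,q)$ and in $[q,2q)$ differ by
  at most one. So the sum has absolute value at most $Lg/(2q)+2q$.

  For $f(P)$ we apply this to the values of $k$, with $q=W$ and $D=d/p$.
  For $s_q(P)$ we take $D=d$ and use that $p\nmid2q$. In both cases
  $g\le\min(d/p,2q)$ and $L\le N/d+1$. The resulting bound is at most
  $N/(2pW)+1+4W\ll p^{1/2}$.
\end{proof}

\section{Fourier Analysis of Squares and Square Waves}

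We first list the classical estimates that we need. Parts (i) and (ii)
of the next lemma are in~\cite[Chapters 2 and 3]{gk}, and part (iii) is
in~\cite[Chapter 11]{ik}.

\begin{lemma}\label{classical}
  Let $F$ be a real polynomial of degree at most two, $I$ a bounded
  interval, and $\lambda>0$.
  \begin{itemize}
  \item[(i)] If $\|F'\|\ge\lambda$ on $I$, then
    $\sum_{x\in I\cap\Z}e(F(x))\ll\lambda^{-1}$ (Kusmin--Landau).
  \item[(ii)] The integral $\int_Ie(F(x))\,dx$ is $O(\lambda^{-1})$ if
    $|F'|\ge\lambda$ on $I$, and it is $O(\lambda^{-1/2})$ if
    $|F''|\ge\lambda$ (van der Corput).
  \item[(iii)] If $\ell$ is an odd prime and $G$ is a monic polynomial
    of degree $m$ over $\mathbb F_\ell$ that is not a square, then
    $\big|\sum_{z\bmod\ell}\big(\frac{G(z)}{\ell}\big)\big|\le
    m\ell^{1/2}$ (Weil).
  \end{itemize}
\end{lemma}

An ordinary quadratic exponential sum is large when its coefficient is
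near a fraction with small denominator. The signs $\kappa(x)$ remove
these peaks.

\begin{lemma}\label{theta}
  \begin{itemize}
  \item[(i)] Let $a\in\Z$ and $q\ge1$ be coprime. The Fourier
    coefficients
    $$c_\nu:=\frac1{4q}\sum_{x\bmod4q}\kappa(x)\,
      e\Big(\frac{ax^2}{q}-\frac{\nu x}{4q}\Big)\qquad(\nu\in\Z)$$
    satisfy $c_0=0$ and $c_\nu\ll q^{-1/2}$.
  \item[(ii)] For every integer $Y\ge2$, every interval
    $I\subseteq[0,Y]$ and every $\theta\in\R$,
    $$\sum_{x\in I\cap\Z}\kappa(x)e(\theta x^2)\ll Y^{1/2}\log Y.$$
  \end{itemize}
\end{lemma}
\begin{proof}
  We have $c_0=0$ because $\kappa$ is odd. Since
  $\kappa(x)=(e(x/4)-e(-x/4))/(2i)$, it remains for (i) to bound the
  sums $G=\sum_{x\bmod4q}e(ax^2/q+\mu x/(4q))$ with $\mu\in\Z$. Squaring
  gives
  $$|G|^2\le\sum_{m\bmod4q}\Big|\sum_{x\bmod4q}e(2amx/q)\Big|\le32q,$$
  as at most eight residues $m$ satisfy $q\mid2m$. This proves (i).

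  For (ii), Dirichlet's approximation theorem gives $\theta=a/q+\delta$
  with $\gcd(a,q)=1$, $q\le16Y$ and $|\delta|\le1/(16qY)$. By (i), our
  sum equals
  $$\sum_{\nu=1}^{4q-1}c_\nu\sum_{x\in I\cap\Z}
    e\Big(\delta x^2+\frac{\nu x}{4q}\Big).$$
  On $I$ we have $|2\delta x|\le1/(8q)\le\frac12\|\nu/(4q)\|$. So the
  inner sum is $O(\|\nu/(4q)\|^{-1})$ by Lemma~\ref{classical}(i). The
  total is $O(q^{1/2}\log2q)$.
\end{proof}

Our first application is the analogue of Lemma~\ref{weightsAP} for sums
of two progressions. The $L^1$ estimate in its proof is a special case
of a result of Shao~\cite{shao}; we include a short argument for it.

\begin{lemma}\label{weights2AP}
  Every hyperedge $E$ of $\HSAP$ satisfies
  $$\sum_{b=0}^Jw_b(E)^2\ll N\log^6N.$$
\end{lemma}
\begin{proof}
  Let $E$ have the parameters $a,\delta_1,\delta_2,L_1,L_2$. Put
  $g:=\gcd(\delta_1,\delta_2)$, $m_1:=\delta_2/g$ and $m_2:=\delta_1/g$.
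  Two pairs $(j_1,j_2)$ give the same integer exactly when they differ
  by a multiple of $(m_1,-m_2)$. For each integer that occurs, keep the
  pair with the smallest $j_1$. The pairs kept are those with $j_1<m_1$
  or $j_2\ge L_2-m_2$, and they form at most two disjoint rectangles.
  As $w_b$ is additive, we may treat these separately. So we assume that
  $E=F\cap[N]$, where the $L_1L_2$ numbers $a+j_1\delta_1+j_2\delta_2$
  that make up $F$ are distinct.

  Let $D_L(t):=\sum_{0\le j<L}e(jt)$, so that
  $|D_L(t)|\le\min(L,1/(2\|t\|))$. If $M$ is the largest power of two
  not exceeding this minimum, then $|D_L(t)|\le2M$ and
  $|D_M(t)|\ge2M/\pi$. Hence $D_L(t)\ll\sum_M|D_M(t)|^2/M$, where $M$
  runs over the powers of two up to $L$. For
  $\widehat F(\theta):=\sum_{n\in F}e(n\theta)$ we obtain
  $$\int_0^1|\widehat F(\theta)|\,d\theta\ll
    \sum_{M_1,M_2}\frac1{M_1M_2}\int_0^1
    |D_{M_1}(\delta_1\theta)D_{M_2}(\delta_2\theta)|^2\,d\theta
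    \ll\log^2N,$$
  since by Plancherel's theorem each integral on the right equals
  $M_1M_2$.

  The $j\ge b$ with $T_j+b\in[N]$ form an interval $I$ of integers in
  $[0,J]$, and
  $$w_b(E)=\int_0^1\widehat F(\theta)e(-b\theta)
    \sum_{j\in I}(-1)^je(-\theta T_j)\,d\theta.$$
  With $x=2j+1$ we have $(-1)^j=\kappa(x)$ and $T_j=(x^2-1)/8$. So
  Lemma~\ref{theta}(ii) gives $w_b(E)\ll N^{1/4}\log^3N$, and the claim
  follows.
\end{proof}

We turn to the square waves. Summing a geometric series gives
\begin{equation}\label{square}
  s_q(n)=\sum_{\substack{-q<m\le q\\ m\text{ odd}}}
  \gamma_{q,m}\,e\Big(\frac{mn}{2q}\Big),\qquad
  |\gamma_{q,m}|=\frac1{q\,|\sin(\pi m/(2q))|}\le\frac1{|m|}.
\end{equation}
In the second line of~(\ref{chi1}) the period of the square wave changes
with $y$. For this reason a given progression can be badly balanced in
only a few columns.

\begin{lemma}\label{border}
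  Let $N\le p^{7/4}$, and let $P\subseteq[N]$ be an arithmetic
  progression whose difference $d\in[N]$ is not divisible by $p$. Then
  $$\sum_{n\in P,\ n>Ay^2}\sigma\,s_{W+y}(n)\ll p^{1/2+\eps},$$
  where $\sigma$ and $y$ are the values attached to $n$.
\end{lemma}
\begin{proof}
  Only $y<W$ occurs. The column with $y=0$ meets $P$ in a progression of
  difference $dp$, and it contributes $O(p^{1/2})$ by
  Lemma~\ref{column}.

  Let $1\le y<W$ and $q:=W+y$. Let $P_{q,\sigma}$ be the set of $n\in P$
  with $n>Ay^2$ in the column given by $y$ and $\sigma$. The sets
  $P_{q,1}$ and $P_{q,-1}$ are the intersections of one interval with
  two residue classes modulo $dp$. So their sizes differ by at most one.
  By~(\ref{square}), all these columns together contribute at most
  $$\sum_{0<|m|<2W}\frac1{|m|}\sum_{W<q<2W}|U(q,m)|,\qquad
    U(q,m):=\sum_{\sigma=\pm1}\sigma\sum_{n\in P_{q,\sigma}}
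    e\Big(\frac{mn}{2q}\Big).$$

  If $2q\mid md$, the exponential is constant on $P$, and
  $|U(q,m)|\le1$. Otherwise $2q\nmid mdp$, because $p\nmid2q$. Then
  $mdp\equiv v\pmod{2q}$ for some $v$ with $1\le|v|\le q$, and summing
  two geometric series gives $|U(q,m)|\le2q/|v|$.

  For fixed $m$ and $v$, the number $q$ divides $mdp-v$. This integer is
  non-zero, since $|v|<2W<p$, and it is $O(p^4)$. So there are only
  $O(p^{\eps/2})$ such $q$. It follows that
  $$\sum_{W<q<2W}|U(q,m)|\ll W+p^{\eps/2}W\log W$$
  for each $m$. Summation over $m$ completes the proof.
\end{proof}

\section{Proof of the Upper Bounds}

It remains to estimate the function $f$ on the sets where it is used
in~(\ref{chi1}) and~(\ref{chi2}). For real $x\in[0,p]$ let
$$\varphi_1(x):=A\min(x,p-x)^2,\qquad
  \varphi_2(x):=\min(x^2,p^2-x^2).$$

\begin{lemma}[Main Lemma]\label{mainlemma}
  Let $X\ge0$ be an integer. Let either $\varphi=\varphi_1$ and
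  $X\le p^{7/4}$, or $\varphi=\varphi_2$. For every $d\in[p^2]$ with
  $p\nmid d$ and every $r\in\Z$,
  $$\sum_{\substack{1\le n\le\min(X,\varphi(x))\\ n\equiv r\ (\mathrm{mod}\ d)}}
    f(n)\ll p^{1/2}\log^3p,$$
  where $x$ is the value attached to $n$.
\end{lemma}

We first deduce the theorem from this estimate.

\begin{proof}[Proof of Theorem~\ref{MainTheo}]
  For (i) and (ii), let $P$ be a hyperedge of $\HAP$. We write
  $P=\{n\equiv r\ (\mathrm{mod}\ d)\mid X'<n\le X\}$ with $d\in[N]$ and
  integers $0\le X'<X\le N$.

  (i) We have $N\le p^{7/4}$. If $p\mid d$, then $P$ lies in one column.
  The threshold $Ay^2$ cuts it into two progressions, and
  Lemma~\ref{column} gives $\chi_1(P)\ll p^{1/2}$. If $p\nmid d$, we
  apply the Main Lemma with $X$ and with $X'$ to the elements with
  $n\le Ay^2$, and Lemma~\ref{border} to the other elements. This gives
  $\chi_1(P)\ll p^{1/2+\eps}\ll N^{2/7+\eps}$.

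  (ii) In the same way, Lemma~\ref{column} and the Main Lemma give
  $$\chi_2(P)\ll p^{1/2}\log^3p\ll N^{1/4}\log^3N.$$
  If $n\in[N]$ is uncolored, then $x<N^{1/2}$ or $p-x<N/p\le N^{1/2}$.
  In both cases $y<N^{1/2}$. So the number of uncolored vertices is at
  most
  $$2(N^{1/2}+1)(N/p+1)\le8N^{3/2}/p\le\eps N.$$

  (iii) We use the moment argument of Davenport and Erd\H{o}s~\cite{de}.
  Let $t:=\lceil7/\eps\rceil$, so that $\ell\ge N^t$. Let $E$ be a
  hyperedge of $\HAP$ or $\HSAP$, and put $w_b:=w_b(E)$ and
  $V:=\sum_bw_b^2$. We expand
  $$\sum_{z\in[\ell]}\Big(\sum_{b=0}^Jw_b
    \Big(\frac{z+b}{\ell}\Big)\Big)^{2t}$$
  as a sum over tuples $(b_1,\dots,b_{2t})$. The tuples whose entries
  can be matched in equal pairs contribute at most $(2t)^t\ell V^t$. For
  every other tuple the polynomial $\prod_i(z+b_i)$ is not a square
  modulo $\ell$. By Lemma~\ref{classical}(iii) and the Cauchy--Schwarz
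  inequality, these tuples contribute at most
  $$2t\,\ell^{1/2}\Big(\sum_b|w_b|\Big)^{2t}
    \le2t\,\ell^{1/2}(J+1)^tV^t\ll\ell V^t.$$
  By Markov's inequality, the sum over $b$ exceeds $N^{\eps/2}V^{1/2}$
  in absolute value for only $O(\ell N^{-\eps t})=O(\ell N^{-7})$ shifts
  $z$.

  We discard these shifts for each of the $O(N^6)$ hyperedges. We also
  discard the $J+1$ shifts for which some $z+b$ is divisible by $\ell$.
  Altogether $O(\ell/N)$ shifts are lost. For the others,
  (\ref{weights}) gives $|\chi_3(E)|\le N^{\eps/2}V^{1/2}$ for every
  hyperedge $E$. Lemmas~\ref{weightsAP} and~\ref{weights2AP} now yield
  the two bounds.
\end{proof}

The proof of the Main Lemma needs two more lemmas. Let $M>0$. We call a
real polynomial $Q$ of degree at most two \emph{$M$-curved} on an
interval $I$ if
$$|Q'(x)|^3\le M^2\,|Q''|\qquad\text{for all }x\in I.$$

\begin{lemma}\label{integral}
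  Let $Q$ be $M$-curved on a compact interval $I$. For all real $\xi$
  and $\lambda\ne0$,
  $$\int_IQ'(x)\,e(\xi Q(x)+\lambda x)\,dx\ll M|\lambda|^{-1/2}.$$
\end{lemma}
\begin{proof}
  Put $K:=|Q''|$ and $L:=\max_I|Q'|$, so that $L^3\le M^2K$. We may
  assume $L>0$, and then $K>0$. The length of $I$ is at most $2L/K$. We
  claim that
  \begin{equation}\label{partial}
    \int_{I'}e(\xi Q(x)+\lambda x)\,dx\ll
    \Big(\frac{L}{K|\lambda|}\Big)^{1/2}
  \end{equation}
  for every subinterval $I'$ of $I$.

  If $|\xi|L\le|\lambda|/2$, the derivative of the phase has absolute
  value at least $|\lambda|/2$. Then Lemma~\ref{classical}(ii) and the
  trivial estimate give the bound $O(\min(1/|\lambda|,L/K))$, which
  implies~(\ref{partial}). Otherwise the second derivative of the phase
  has absolute value at least $K|\lambda|/(2L)$, and~(\ref{partial})
  follows again from Lemma~\ref{classical}(ii).

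  Since $Q'$ is monotone, integration by parts bounds the integral in
  the lemma by $O(L^{3/2}K^{-1/2}|\lambda|^{-1/2})=O(M|\lambda|^{-1/2})$.
\end{proof}

\begin{lemma}\label{poisson}
  Let $\xi\in\R$, and let $v\colon\R\to\mathbb C$ be continuous and
  vanish outside $[0,p]$. Suppose that $[0,p]$ is divided into at most
  three intervals, on each of which
  $$v(x)=\int_{Q_0(x)}^{Q_1(x)}e(\xi t)\,dt$$
  for some $M$-curved polynomials $Q_0$ and $Q_1$. Then, for all
  integers $a$ and $d\ge1$,
  $$\sum_{x\in\Z}\kappa(x)\,e\Big(\frac{ax^2}{d}\Big)v(x)\ll dM.$$
\end{lemma}
\begin{proof}
  Let $\widehat v(\lambda):=\int v(x)e(\lambda x)\,dx$. As $v$ is
  continuous, integration by parts produces no boundary terms. On each
  of the intervals we have $v'=Q_1'\,e(\xi Q_1)-Q_0'\,e(\xi Q_0)$. So
  Lemma~\ref{integral} gives $\widehat v(\lambda)\ll M|\lambda|^{-3/2}$
  for $\lambda\ne0$.

  Let $q\le d$ be the denominator of $a/d$ in lowest terms, and let
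  $c_\nu$ be the coefficients of Lemma~\ref{theta}(i) for this fraction.
  The function $\sum_{m\in\Z}v(x+4qm)$ is continuous, and its Fourier
  series converges absolutely. Hence
  $$\sum_{m\in\Z}v(x+4qm)=\frac1{4q}\sum_{\nu\in\Z}
    \widehat v\Big(\frac{\nu}{4q}\Big)e\Big(-\frac{\nu x}{4q}\Big).$$
  We multiply by $\kappa(x)e(ax^2/d)$ and sum over $x$ modulo $4q$.
  Since $c_0=0$, the sum in the lemma equals
  \[
    \sum_{\nu\ne0}c_\nu\,\widehat v\Big(\frac{\nu}{4q}\Big)
    \ll q^{-1/2}M\sum_{\nu\ge1}\Big(\frac q\nu\Big)^{3/2}\ll qM.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of the Main Lemma]
  Put $\psi(x):=\min(X,\varphi(x))$ for $x\in[0,p]$. This function is
  continuous, takes integer values at the integers, and vanishes at $0$
  and $p$. We treat the two signs $\sigma$ separately and expand
  $s_W(k)$ by~(\ref{square}), which costs a factor $O(\log p)$. So it
  suffices to prove, for $\sigma=\pm1$ and every real $\beta$, that
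  \begin{equation}\label{goal}
    S:=\sum_{x=0}^{p}\kappa(x)
    \sum_{\substack{1\le n\le\psi(x)\\ n\equiv r\ (\mathrm{mod}\ d)\\
        n\equiv\sigma x^2\ (\mathrm{mod}\ p)}}
    e\Big(\beta\,\frac{n-\sigma x^2}{p}\Big)\ll p^{1/2}\log^2p.
  \end{equation}

  We detect both congruences by additive characters. This gives
  \begin{equation}\label{expand}
    S=\frac1{dp}\sum_{a_1=0}^{p-1}\sum_{a_2=0}^{d-1}
    e\Big(-\frac{a_2r}{d}\Big)Z(a_1,a_2),
  \end{equation}
  where
  $$Z(a_1,a_2):=\sum_{x=0}^{p}\kappa(x)\,
    e\Big(\frac{\sigma a_2x^2}{d}\Big)
    \sum_{n=1}^{\psi(x)}e\big(\xi(n-\sigma x^2)\big)$$
  and $\xi=\xi(a_1,a_2)\in(-\frac12,\frac12]$ is determined by
  $$\xi\equiv\frac{a_1+\beta}{p}+\frac{a_2}{d}\pmod1.$$
  Since $d$ and $p$ are coprime, the $dp$ values of $\xi$ are equally
  spaced modulo~$1$, at distance $1/(dp)$. Put
  $$Q_0(x):=-\sigma x^2,\qquad Q_1(x):=\psi(x)-\sigma x^2.$$
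  For $\xi\ne0$ the sum over $n$ equals
  \begin{equation}\label{geometric}
    \frac{e(\xi Q_1(x))-e(\xi Q_0(x))}{1-e(-\xi)}.
  \end{equation}

  We divide $[0,p]$ into at most three intervals on which $\psi$ is a
  polynomial. If $\varphi=\varphi_2$, these polynomials are among $x^2$,
  $X$ and $p^2-x^2$. If $\varphi=\varphi_1$, they are $Ax^2$, $X$ and
  $A(p-x)^2$, and the two outer intervals have length
  $(X/A)^{1/2}\le p^{1/2}$. We estimate $Z(a_1,a_2)$ in two cases.

  {\bf Case $1$}: $|\xi|\ge1/(dp)$.

  By~(\ref{geometric}), we have to bound the sums
  $$\sum_{x}\kappa(x)\,e\Big(\frac{\sigma a_2x^2}{d}+\xi Q_i(x)\Big)
    \qquad(i=0,1)$$
  over each of the intervals. The interval on which
  $\psi(x)=A(p-x)^2$ contains $O(p^{1/2})$ integers, and there we
  estimate trivially. On every other interval the phase has no linear
  term, so Lemma~\ref{theta}(ii) applies. Hence
  $$Z(a_1,a_2)\ll\frac{p^{1/2}\log p}{|\xi|}.$$
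  The sum of $1/|\xi|$ over all pairs in this case is $O(dp\log p)$.
  These pairs therefore contribute $O(p^{1/2}\log^2p)$
  to~(\ref{expand}).

  {\bf Case $2$}: $|\xi|<1/(dp)$.

  There are at most two such pairs. For $x\in[0,p]$ let
  $$v(x):=\int_{Q_0(x)}^{Q_1(x)}e(\xi t)\,dt,$$
  and let $v(x):=0$ elsewhere. Since $\psi(0)=\psi(p)=0$, the function
  $v$ is continuous on $\R$. If $\xi=0$, the sum over $n$ equals $v(x)$.
  Otherwise, by~(\ref{geometric}), it equals $v(x)$ times the factor
  $2\pi i\xi/(1-e(-\xi))$. This factor is bounded and does not depend on
  $x$.

  We check that $Q_0$ and $Q_1$ are $M$-curved on each interval, with
  $M:=16p^{3/2}$. A polynomial $Q=\alpha x^2+\gamma$ with
  $|\alpha|\le2$ satisfies $|Q'|^3\le16p^3|Q''|$ on $[0,p]$. This covers
  everything except $Q_1$ on the two outer intervals for
  $\varphi=\varphi_1$. There we have
  $$|Q_1'|\le2Ap^{1/2}+2p\le4Ap^{1/2},\qquad|Q_1''|=2(A-\sigma)\ge A.$$
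  As $A\le2p^{3/4}$, it follows that
  $$|Q_1'|^3\le64A^2p^{3/2}|Q_1''|\le256p^3|Q_1''|.$$
  So Lemma~\ref{poisson} gives $Z(a_1,a_2)\ll dp^{3/2}$, and the pairs
  in this case contribute $O(p^{1/2})$ to~(\ref{expand}).

  The two cases together prove~(\ref{goal}).
\end{proof}

\end{document}
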